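\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Short proofs of two bounds in the inverse Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Leonetti on sumsets close to the set $\mathbb P$ of primes. The first says that the summands of a nontrivial sumset which eventually coincides with $\mathbb P$ must satisfy
$$
\frac{\sqrt x}{\log x}\ll A(x),B(x)\ll\sqrt x.
$$
The second says that a nontrivial sum of $k\ge3$ sets disagrees with $\mathbb P$ at $\gg (x/\log x)^{1-1/k}$ integers up to $x$. Our proof of the first needs neither the Elsholtz--Harper theorem nor a mean-value theorem for multiplicative functions. Our proof of the second rests on the fourth moment of a sum of $4$-wise independent random variables, and gives a constant independent of $k$.
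\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and Main Results}\label{sec:intro}

Let $\mathbb N:=\{0,1,2,\ldots\}$. For $S,T\subseteq\mathbb N$, put $S(x):=|S\cap[0,x]|$, and write $S=_\star T$ when $S\bigtriangleup T$ is finite. Ostmann's inverse Goldbach problem asks for a proof that $A+B=_\star\mathbb P$ has no solution with $A,B\subseteq\mathbb N$ and $|A|,|B|\ge2$. A solution by a long argument has been announced by OpenAI \cite{OpenAI}. It would make the hypothesis of Theorem \ref{thm:binary} below void, but we use no result of that work.

By playing the large sieve against the larger sieve, Elsholtz \cite{Els} showed that $A(x)$ and $B(x)$ would have to equal $\sqrt x$ up to powers of $\log x$. Elsholtz and Harper \cite[Theorem 2.6]{EH} added a theorem of Hildebrand on sums of multiplicative functions, and reached
\begin{equation}\label{eq:EH}
\frac{\sqrt x}{\log x\,\log\log x}\ll A(x),B(x)\ll\sqrt x\,\log\log x.
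\end{equation}
The factors $\log\log x$ were recently removed by Leonetti \cite[Theorem 1.1]{Leo}.

\begin{thm}[Leonetti]\label{thm:binary}
If $A,B\subseteq\mathbb N$ satisfy $|A|,|B|\ge2$ and $A+B=_\star\mathbb P$, then for all large $x$
$$
\frac{\sqrt x}{\log x}\ll_{A,B}A(x),B(x)\ll_{A,B}\sqrt x.
$$
\end{thm}

\begin{cor}[Leonetti]\label{cor:kappa}
For such $A,B$ and any function $\kappa(x)\to\infty$, both $A(x)$ and $B(x)$ eventually lie between $\sqrt x/(\kappa(x)\log x)$ and $\kappa(x)\sqrt x$.
\end{cor}

The proof in \cite{Leo} takes \eqref{eq:EH} as its input and ends with a further mean-value theorem for multiplicative functions. We dispense with both. Each of the two sieves gives one inequality, symmetric in $A$ and $B$. A crude use of this pair replaces \eqref{eq:EH}, and a second use gives the theorem. The mean-value theorem is replaced by the inequality between the arithmetic and geometric means.

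For three summands, Elsholtz \cite{Els} proved that $A+B+C=_\star\mathbb P$ is impossible; see also Shao \cite{Shao}. The second theorem of Leonetti \cite[Theorem 1.3]{Leo} measures by how much it fails. The argument in \cite{Leo} yields a constant depending on $k$, while here the constant is absolute.

\begin{thm}\label{thm:many}
There is an absolute constant $c>0$ with the following property. If $k\ge3$ and $A_1,\ldots,A_k\subseteq\mathbb N$ satisfy $|A_i|\ge2$ for every $i$, then for all large $x$
$$
\bigl((A_1+\cdots+A_k)\bigtriangleup\mathbb P\bigr)(x)\ge c\left(\frac{x}{\log x}\right)^{1-1/k}.
$$
\end{thm}

As in \cite{Leo}, the conclusion survives small changes of the target set.

\begin{cor}\label{cor:powers}
Theorem \ref{thm:many} remains true if $\mathbb P$ is replaced by the set of prime powers.
\end{cor}

A conjecture of Hu and Yip \cite[Conjecture 9.1]{HY} predicts more, even for two summands: no nontrivial sumset should differ from $\mathbb P$ in only $o(x/\log x)$ places up to $x$.

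Theorem \ref{thm:many} requires a sieve for residue classes which are rarely occupied, rather than empty. In \cite[Lemma 3.1]{Leo} this comes from the Fourier expansion of an auxiliary quadratic expression and the analytic large sieve; a related sieve is due to Elsholtz and Stadlmann \cite{ES}. We instead weight the integers so that their residues modulo the sieving primes are \emph{exactly} $4$-wise independent, and then apply Markov's inequality. The overall plan of both proofs remains that of \cite{Els,Leo}, and borrowed steps are credited where they occur.

Throughout, $p$ denotes a prime, and the meaning of ``large $x$'' may depend on the sets involved. The estimates of Chebyshev and Mertens are used freely.

\section{Proof of Theorem \ref{thm:binary} and Corollary \ref{cor:kappa}}\label{sec:binary}

We quote three textbook bounds: the upper bound sieve for prime tuples \cite[Theorem 7.16]{FI}, Gallagher's larger sieve \cite{Gal}, and Montgomery's large sieve \cite{Mon}.

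\begin{lem}\label{lem:sieves}
Let $x\ge2$, and let $E\subseteq\mathbb N\cap[0,x]$ be nonempty.
\begin{enumerate}
\item[(i)] For fixed distinct $a_1,\ldots,a_r\in\mathbb N$, the number of integers $n\in[0,x]$ with all $n+a_i$ prime is $\ll_{a_1,\ldots,a_r}x/(\log x)^r$.
\item[(ii)] If $E$ meets at most $\nu_p$ classes modulo each $p\le Q$, then
$$
\sum_{p\le Q}\frac{\log p}{\nu_p}\le\log x+\frac1{|E|}\sum_{p\le Q}\log p.
$$
\item[(iii)] If $E$ misses at least $\omega_p$ classes modulo each $p\le\sqrt x$, where $0\le\omega_p<p$, then
$$
|E|\ll x\Bigg(\sum_{q\le\sqrt x}\mu^2(q)\prod_{p\mid q}\frac{\omega_p}{p-\omega_p}\Bigg)^{-1}.
$$
\end{enumerate}
\end{lem}

Part (i) is needed only for the usual first step, which rules out very thin summands. We state that step in a form which serves both theorems.

\begin{lem}\label{lem:start}
Let $X,Y\subseteq\mathbb N$ with $|X|\ge2$, and put $m:=((X+Y)\bigtriangleup\mathbb P)(2x)$. If $x$ is large and $Y(x)\ge8m$, then
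$$
X(x)Y(x)\ge\tfrac12\pi(x)\qquad\text{and}\qquad X(x)\gg_X(\log x)^6.
$$
\end{lem}

\begin{proof}
For each $a\in X\cap[0,x]$, at most $m$ elements $n\in Y\cap[0,x]$ have $n+a\notin\mathbb P$. Hence, for $2\le r\le\min\{7,|X|\}$, Lemma \ref{lem:sieves}(i) applied to the $r$ least elements of $X$ gives
$$
\tfrac18Y(x)\le Y(x)-rm\ll_X\frac{x}{(\log x)^r}.
$$
The case $r=2$ shows that $m\le Y(x)=o(\pi(x))$. At least $\pi(x)-m$ primes up to $x$ lie in $X+Y$, so $X(x)Y(x)\ge\pi(x)/2$. It follows that $X(x)\gg_X(\log x)^{r-1}$ for each $r$ as above. For large $x$, the case $r=2$ of this bound forces $|X|\ge7$, and we may then take $r=7$.
\end{proof}

The next lemma is all that we need about multiplicative functions.

\begin{lem}\label{lem:amgm}
Let $t_p\ge0$ be real numbers with $\tau:=\sum_pt_p/p<\infty$. Then, for all large $y$,
$$
\sum_{q\le y}\mu^2(q)\prod_{p\mid q}e^{-t_p}\ge\tfrac12e^{-2\tau}y.
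$$
\end{lem}

\begin{proof}
There are $N\ge y/2$ squarefree integers $q\le y$, and at most $y/p$ of them are divisible by $p$. So the geometric mean of the $N$ nonzero terms is at least $\exp(-\tau y/N)\ge e^{-2\tau}$. Their arithmetic mean is at least as large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
In this proof, implied constants may depend on $A$ and $B$. Put
$$
u(x):=\min\{A(x),B(x)\}\qquad\text{and}\qquad v(x):=\max\{A(x),B(x)\}.
$$
One of the two sets is infinite. Since $m$ is now bounded, Lemma \ref{lem:start} applies with that set as $Y$, and shows that the other set is infinite too. So the lemma applies in both orders, and for large $x$
\begin{equation}\label{eq:start}
u(x)v(x)\ge\tfrac12\pi(x)\qquad\text{and}\qquad u(x)\gg(\log x)^6.
\end{equation}

Fix $n_0\ge4$ such that all elements of $A+B$ above $n_0$ are prime, and let
$$
\Omega_p:=\{a\bmod p:\ a\in A,\ a>\max\{p,n_0\}\},\qquad\omega_p:=|\Omega_p|.
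$$
For such an $a$ and any $b\in B$, the sum $a+b$ is a prime larger than $p$. Thus $B$ misses every class in $-\Omega_p$. In particular $1\le\omega_p\le p-1$, and we can define
$$
t_p:=\left|\log\frac{\omega_p}{p-\omega_p}\right|,
\qquad\text{so that}\qquad
\frac1{\omega_p}+\frac1{p-\omega_p}=\frac{2+2\cosh t_p}{p}.
$$

Suppose that $n_0\le Q\le u(x)/2$. The sets $A\cap(Q,x]$ and $B\cap[0,x]$ have at least $Q-1$ elements each. Modulo any $p\le Q$, they meet at most $\omega_p$ and $p-\omega_p$ classes, respectively. Add the two bounds given by Lemma \ref{lem:sieves}(ii), subtract $4\sum_{p\le Q}(\log p)/p=4\log Q+O(1)$, and divide by $2$. This gives
\begin{equation}\label{eq:larger}
\sum_{p\le Q}(\cosh t_p-1)\frac{\log p}{p}\le\log\frac{x}{Q^2}+O(1)
\qquad\text{whenever }n_0\le Q\le\tfrac12u(x).
\end{equation}
(This way of using the larger sieve is known: see \cite[Section 7]{EH}, \cite{GH} and, for a very close version with complementary sets of residues, \cite[Section 2]{OpenAI}.)

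Next, let
$$
L(x):=\sum_{q\le\sqrt x}\mu^2(q)\prod_{p\mid q}e^{-t_p}\le\sqrt x.
$$
Both $\omega_p/(p-\omega_p)$ and its reciprocal are at least $e^{-t_p}$. By Lemma \ref{lem:sieves}(iii), the sets $A\cap(\sqrt x,x]$ and $B\cap[0,x]$ therefore have $O(x/L(x))$ elements for large $x$. Since $\sqrt x\le x/L(x)$, we deduce, using \eqref{eq:start} for the second bound, that
\begin{equation}\label{eq:large}
v(x)\ll\frac{x}{L(x)}\qquad\text{and}\qquad u(x)\gg\frac{L(x)}{\log x}.
\end{equation}
It remains to prove that $L(x)\gg\sqrt x$.

\smallskip
\emph{First pass.} We recover a bound of Elsholtz \cite{Els} by a condensed form of his argument. Let $x$ be large, and take $Q:=\min\{u(x)/2,\,x^{1/4}\}$ in \eqref{eq:larger}. For $p\le Q$ we have $(\log p)/p\ge(\log Q)/Q\gg1/\pi(Q)$. So the average of $\cosh t_p$ over these primes is $O(\log x)$, and at least half of them satisfy $e^{-t_p}\gg1/\log x$. A product of two such primes is at most $\sqrt x$, whence
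$$
L(x)\gg\frac{\pi(Q)^2}{(\log x)^2}\gg\frac{Q^2}{(\log x)^4}.
$$
By \eqref{eq:large}, we get $u(x)\gg Q^2/(\log x)^5$. If $Q=u(x)/2$, this says that $u(x)\ll(\log x)^5$, contrary to \eqref{eq:start}. Hence $Q=x^{1/4}$, and
\begin{equation}\label{eq:crude}
u(x)\gg\frac{\sqrt x}{(\log x)^5}.
\end{equation}

\smallskip
\emph{Second pass.} We now use Leonetti's observation \cite[Lemma 2.1]{Leo} that the residue sets do not depend on $x$, so that the larger sieve can be summed over all scales. Let $Q$ be any large number and put $x:=Q^2(\log Q)^{12}$. Then $Q\le u(x)/2$ by \eqref{eq:crude}. The Cauchy--Schwarz inequality, the bound $t^2\le2(\cosh t-1)$ and \eqref{eq:larger} give
$$
\Bigg(\sum_{\sqrt Q<p\le Q}\frac{t_p}{p}\Bigg)^2
\le\Bigg(\sum_{p\le Q}t_p^2\,\frac{\log p}{p}\Bigg)\Bigg(\sum_{\sqrt Q<p\le Q}\frac1{p\log p}\Bigg)
\ll\frac{\log\log Q}{\log Q}.
$$
Take $Q=\exp(2^j)$ for all large $j$. Since $\sum_j\sqrt{j/2^j}$ converges, so does $\sum_pt_p/p$. Lemma \ref{lem:amgm} now shows that $L(x)\gg\sqrt x$ for all large $x$, and \eqref{eq:large} becomes the assertion of the theorem.
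\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kappa}]
For large $x$, the value $\kappa(x)$ exceeds both implied constants in Theorem \ref{thm:binary}.
\end{proof}

\section{Proof of Theorem \ref{thm:many} and Corollary \ref{cor:powers}}\label{sec:many}

All implied constants in this section are absolute. The first lemma is our sieve. Its probabilistic viewpoint goes back to Tur\'an and R\'enyi, and weights with a compactly supported Fourier transform are familiar from Selberg's treatment of the large sieve; see \cite{Mon}.

\begin{lem}\label{lem:moment}
Let $x\ge1$, let $\mathcal P$ be a set of primes $p\le x^{1/4}$, and let $\Omega_p\subseteq\mathbb Z/p\mathbb Z$ for $p\in\mathcal P$. Put
$$
R(n):=|\{p\in\mathcal P:\ n\bmod p\in\Omega_p\}|
\qquad\text{and}\qquad
w:=\sum_{p\in\mathcal P}\frac{|\Omega_p|}{p}.
$$
If $w>0$, then only $O(x/w^2)$ integers $n\in[0,x]$ satisfy $R(n)\le w/2$.
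\end{lem}

\begin{proof}
The claim is trivial for $w<1$, so let $w\ge1$. Put $\delta:=1/(2x)$, and let $\|\alpha\|$ be the distance from $\alpha$ to $\mathbb Z$. The tent function has the absolutely convergent Fourier series
$$
\max\left\{0,\,1-\frac{\|\alpha\|}{\delta}\right\}=\sum_{n\in\mathbb Z}\rho(n)e^{2\pi in\alpha},
\qquad
\rho(n):=\delta\left(\frac{\sin\pi\delta n}{\pi\delta n}\right)^2,\quad\rho(0):=\delta.
$$
Its value at $0$ is $1$, so $\rho$ is a probability distribution on $\mathbb Z$. Its value at $j/q$ is $0$ for all integers $0<j<q\le x$. Hence a random integer $n$ with law $\rho$ is uniformly distributed modulo every $q\le x$.

A product of at most four primes of $\mathcal P$ is at most $x$. By the Chinese remainder theorem, the variables
$$
\xi_p:=\mathbf 1_{\Omega_p}(n\bmod p)-\frac{|\Omega_p|}{p}\qquad(p\in\mathcal P)
$$
are therefore $4$-wise independent. They have mean zero and satisfy $\mathbb E\xi_p^4\le\mathbb E\xi_p^2\le|\Omega_p|/p$. Thus
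$$
\mathbb E(R(n)-w)^4=\sum_p\mathbb E\xi_p^4+3\sum_{p\ne p'}\mathbb E\xi_p^2\,\mathbb E\xi_{p'}^2\le w+3w^2\le4w^2.
$$
By Markov's inequality, the event $R(n)\le w/2$ has probability at most $64/w^2$. The lemma follows, because $\rho(n)\ge\delta(2/\pi)^2\gg1/x$ for $0\le n\le x$.
\end{proof}

We deduce a version of \cite[Lemma 3.3]{Leo}. The range of primes and the two counting arguments in its proof are taken from \cite{Leo}.

\begin{lem}\label{lem:robust}
Let $X,Y\subseteq\mathbb N$ with $|X|\ge2$, and put $m:=((X+Y)\bigtriangleup\mathbb P)(2x)$. Then $Y(x)\ll x^{3/5}+m$ for all large $x$.
\end{lem}

\begin{proof}
We may assume that $Y(x)\ge8m$, so that Lemma \ref{lem:start} applies. Let $z:=x^{1/5}$, and let $\mathcal P$ be the set of primes in $(z,x^{1/4}]$. For large $x$ we have $\sum_{p\in\mathcal P}1/p=\log(5/4)+o(1)\ge1/5$, and no positive integer up to $2x$ has more than five divisors in $\mathcal P$.

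Choose $H\subseteq X\cap[0,x]$ of size $h:=\min\{X(x),\lfloor z/25\rfloor\}$. Let $\Omega_p$ be the image of $-H$ modulo $p$, and define $R$ and $w$ as in Lemma \ref{lem:moment}. The difference $h-|\Omega_p|$ is at most the number of pairs $a<a'$ in $H$ with $p\mid a'-a$. Each pair occurs for at most five primes $p\in\mathcal P$, so
$$
w\ge\frac h5-\frac5z\binom h2\ge\frac h{10}.
$$

Let $V:=Y\cap(x^{1/4},x]$. If $n\in V$, $a\in H$ and some $p\in\mathcal P$ divides $n+a$, then $n+a$ is a composite element of $(X+Y)\cap[0,2x]$. For each $a$ this happens for at most $m$ values of $n$, with at most five primes each. Hence $\sum_{n\in V}R(n)\le5hm$, and at most $10hm/w\le100m$ elements of $V$ have $R(n)>w/2$. Lemma \ref{lem:moment} counts the other elements of $V$, and we obtain
$$
Y(x)\ll x^{1/4}+m+\frac{x}{h^2}.
$$
If $h=\lfloor z/25\rfloor$, the last term is $O(x^{3/5})$. If $h=X(x)$, then Lemma \ref{lem:start} gives
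$$
\frac{x}{h^2}\le\frac{2x}{\pi(x)X(x)}\,Y(x)=o(Y(x)),
$$
so for large $x$ this term is absorbed by the left-hand side.
\end{proof}

The last ingredient is the sumset inequality of Gyarmati, Matolcsi and Ruzsa \cite[Theorem 1.2]{GMR}; see also \cite{BB}. Its use for ternary decompositions goes back to S\'ark\"ozy and to \cite{EH}. We repeat the lexicographic argument of \cite{GMR}, because it applies directly to counting functions, and this removes the dependence on $k$.

\begin{lem}\label{lem:sumset}
Let $k\ge2$ and let $A_1,\ldots,A_k\subseteq\mathbb N$ be nonempty. Put $S:=A_1+\cdots+A_k$ and $S_i:=\sum_{j\ne i}A_j$. Then $S(x)^{k-1}\le S_1(x)\cdots S_k(x)$ for all $x\ge0$.
\end{lem}

\begin{proof}
The Loomis--Whitney inequality \cite{LW} states that $|T|^{k-1}\le|T_1|\cdots|T_k|$ for every finite $T\subseteq\mathbb Z^k$, where $T_i$ is the image of $T$ under deletion of the $i$th coordinate. Let $T\subseteq A_1\times\cdots\times A_k$ consist of the lexicographically first representation of each element of $S\cap[0,x]$. Then $|T|=S(x)$.

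Distinct elements of $T_i$ have distinct coordinate sums. Otherwise, take a tuple of $T$ which projects to the later of the two, keep its $i$th coordinate, and replace the other coordinates by those of the earlier one. This produces an earlier representation of the same number, which is impossible. All these coordinate sums lie in $S_i\cap[0,x]$, so $|T_i|\le S_i(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Keep the notation of Lemma \ref{lem:sumset}, let $x$ be large, and put $m:=(S\bigtriangleup\mathbb P)(2x)$. It suffices to show that $m\gg(x/\log x)^{1-1/k}$ and then to replace $x$ by $x/2$. This is clear if $m\ge\pi(x)/2$. Otherwise $S(x)\ge\pi(x)/2$. Lemma \ref{lem:sumset}, followed by Lemma \ref{lem:robust} with $(X,Y)=(A_i,S_i)$, then gives
$$
\left(\frac{x}{\log x}\right)^{1-1/k}\ll S(x)^{1-1/k}\le\max_{1\le i\le k}S_i(x)\ll x^{3/5}+m.
$$
Since $1-1/k\ge2/3>3/5$, the term $x^{3/5}$ is negligible for large $x$.
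\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Only $O(\sqrt x)$ prime powers up to $x$ fail to be prime. So the size of the symmetric difference changes by $o((x/\log x)^{2/3})$, and the bound of Theorem \ref{thm:many} persists with $c/2$ in place of $c$.
\end{proof}

\end{document}
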